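\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\DR}{\mathbb D_{\R}}
\newcommand{\DS}{\mathbb D_{\cS'}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}[1]{\mathbf 1_{\{#1\}}}
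\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Heavy-traffic limits for the $G/GI/\infty$ queue]
{A short proof of the distribution-valued heavy-traffic limits for the $G/GI/\infty$ queue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F17, 60K25; secondary 60G44}
\keywords{Infinite-server queue, tempered distributions, exponential martingale, Ornstein--Uhlenbeck process}

\begin{abstract}
Reed and Talreja proved fluid and diffusion limits for the ages and the residual service times in the $G/GI/\infty$ queue, viewed as tempered distribution-valued processes. We give a short proof that treats both processes together. Given the initial state and the whole arrival path, the customers are independent, and an explicit exponential of the service noise is a martingale. A real exponent yields the fluid limit and tightness. An imaginary exponent shows that the noise is asymptotically Gaussian and independent of the arrivals. No moment or uniform integrability assumptions are needed.
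\end{abstract}

\maketitle

\section{Introduction}

The heavy-traffic theory of infinite-server queues goes back to Iglehart \cite{Ig}, who found an Ornstein--Uhlenbeck limit for the number of customers in the $M/M/\infty$ queue. Non-exponential service times were treated by Borovkov \cite{Bo}, Glynn and Whitt \cite{GW} and Krichagina and Puhalskii \cite{KrP}, among others. For such service times the number of customers no longer suffices as a state, and one also records either the age or the residual service time of each customer.

Decreusefond and Moyal \cite{DM} regarded the residual service times in the $M/GI/\infty$ queue as a tempered distribution and obtained a diffusion limit for it. Reed and Talreja \cite{RT} allowed a general arrival process and treated the ages as well. Their main results are two diffusion limits \cite[Theorems 6.5 and 6.9]{RT}, which rest on two fluid limits \cite[Theorems 5.2 and 5.6]{RT}. In this paper we give a single short proof of all four. They appear below as Theorems \ref{thm:ages}, \ref{thm:res} and \ref{thm:fluid}.

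Each of the two processes solves a linear equation driven by an \emph{input}, made up of the initial state and the arrivals, and by a \emph{noise}, which comes from the service times. The main task is to show that the scaled noise has a Gaussian limit that is independent of the limit of the input. For the ages, \cite{RT} computes a tensor quadratic variation through pairwise orthogonality and applies the martingale functional central limit theorem. It then proves independence separately, using a conditional Berry--Esseen bound and uniform integrability. For the residuals it compares the noise with a sum having a nonrandom number of terms.

We replace all of these steps by one identity. We condition on the entire input, including future arrivals. An explicit exponential of the noise then factors over the customers, and a one-line integral shows that each factor is a martingale (Proposition \ref{prop:exp}). With a real exponent, the maximal inequality gives the fluid limit and tightness. With an imaginary exponent, we read off the \emph{conditional} characteristic function of the noise. Its limit is Gaussian and nonrandom, so the law of the limit and its independence from the input come from the same formula.

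The linear equation is also handled directly. Its solution map is continuous as soon as a certain group of weighted shifts is bounded, so the theory of $(C_0,1)$-semigroups used in \cite{RT} is not required. Beyond textbook facts, the only result we quote is Mitoma's theorem, which \cite{RT} also uses. The moment and uniform integrability hypotheses of \cite{RT} turn out to be unnecessary, and for the residuals the service time distribution may be arbitrary.

Several ingredients are borrowed. The system equations and the plan of passing to the limit through a regulator map are those of \cite{RT}. So are the seminorm bound in Lemma \ref{lem:bounds}(2) and the idea of proving independence by conditioning on the input. The formula for the regulator map is due to Kallianpur and P\'erez-Abreu \cite{KPA}. Our martingale is the classical likelihood ratio for a change of intensity \cite[Chapter VI]{Br}. The use of such exponentials for maximal inequalities \cite{Fr} and for central limit theorems \cite[Chapter VIII]{JS} is standard, and the conditional convergence we obtain is a form of mixing convergence \cite{AE}. Our contribution is to see that, once the input is fixed, this one martingale does all the probabilistic work for both processes.

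Related limit theorems hold in other settings. Kaspi and Ramanan \cite{KR11,KR13} use ages and compensated departures for many-server queues. They prove an asymptotic independence result under weaker smoothness of the service distribution, but for a narrower class of arrival processes. Pang and Whitt \cite{PW} and Pang and Zhou \cite{PZ} obtain limits for infinite-server queues in a space of two-parameter functions.

Section \ref{sec:eq} puts the two processes in a common form, and Section \ref{sec:reg} solves the resulting equation. Section \ref{sec:mart} contains the exponential martingale. The fluid limits follow in Section \ref{sec:fluid} and the diffusion limits in Section \ref{sec:diff}.

\subsection{Technical background}

Fix $T>0$. Let $\cS$ be the Schwartz space on $\R$, with seminorms $\sup_x|x^\alpha\varphi^{(\beta)}(x)|$. A set $K\subset\cS$ is bounded if each seminorm is bounded on it. A linear functional on $\cS$ is continuous if and only if it is bounded on bounded sets. The dual $\cS'$ carries the strong topology, given by the seminorms $q_K(\zeta)=\sup_{\varphi\in K}|\ip{\zeta}{\varphi}|$ with $K$ bounded.

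We write $\DR$ and $\DS$ for the spaces of c\`adl\`ag paths from $[0,T]$ to $\R$ and to $\cS'$, with their Skorokhod topologies. The topology of $\DS$ is generated by the pseudometrics
\[
d_K(\mu,\mu')=\inf_\lambda\Bigl(\sup_t|\lambda_t-t|+\sup_t q_K(\mu_t-\mu'_{\lambda_t})\Bigr),
\]
where $\lambda$ ranges over the increasing homeomorphisms of $[0,T]$. With respect to each $q_K$, a path in $\DS$ is bounded and has at most countably many discontinuities. By a \emph{projection} we mean a map
\[
\pi\colon\DS\to\DR^m,\qquad \pi\mu=(\ip{\mu}{\varphi_1},\dots,\ip{\mu}{\varphi_m}),
\]
with $\varphi_1,\dots,\varphi_m\in\cS$. Projections are continuous. The following is proved in \cite[Sections 4 and 5]{Mi}; see also \cite[Section 5]{Ja}.

\begin{theorem}[Mitoma]\label{thm:mitoma}
The Borel $\sigma$-field of $\DS$ is generated by the projections. Let $\mu^n$ be random elements of $\DS$ such that $(\ip{\mu^n}{\varphi})_{n\ge1}$ is tight in $\DR$ for each $\varphi\in\cS$. Then every subsequence of $(\mu^n)$ has a further subsequence that converges weakly in $\DS$.
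\end{theorem}

Consequently, if $\pi\mu^n$ converges weakly for every projection $\pi$, then $\mu^n$ converges weakly, and these limits determine the law of its limit.

\section{System equations}\label{sec:eq}

Customers arrive according to a c\`adl\`ag counting process $E$ with $E_0=0$. Simultaneous arrivals are allowed. The $i$th arrival, $i\ge1$, occurs at time $\tau_i>0$. This customer has service time $\eta_i$ and leaves at time $d_i=\tau_i+\eta_i$. Finitely many customers, labelled by indices $i\le0$, are present initially. They have arrival times $\tau_i\le0$ and departure times $d_i>0$.

Let $F$ be the service time distribution function, let $\eta$ have distribution $F$, and put $\ip{\cF}{\varphi}=\E\varphi(\eta)$. The independence assumptions below are those used in \cite[Sections 4 and 6]{RT}.

\subsection{Age process}

The age process is
\[
\cA_t=\sum_i\one{\tau_i\le t<d_i}\,\delta_{t-\tau_i}.
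\]
Let $\cI$ be the $\sigma$-field generated by the whole path of $E$ and by the number and ages of the initial customers.

\begin{assumption}\label{ass:age}
The distribution $F$ has a smooth hazard rate $h$ on $[0,\infty)$ which is bounded, as is each of its derivatives. Given $\cI$, the departure times are independent, and for $t\ge0$,
\begin{equation}\label{eq:hazard}
\Prob(d_i>t\mid\cI)=\exp\Bigl(-\int_0^t r_i(s)\,ds\Bigr),\qquad r_i(s)=h(s-\tau_i)\one{s\ge\tau_i}.
\end{equation}
\end{assumption}

Formula \eqref{eq:hazard} says that a new customer has service distribution $F$, and that an initial customer of age $a$ has service distribution $F$ conditioned to exceed $a$. As in \cite{RT}, we extend $h$ to a smooth function on $\R$ that is bounded together with each derivative.

Write $\tau_i^+=\max(\tau_i,0)$. For $\varphi\in\cS$ and $t\ge\tau_i^+$,
\[
\varphi(t-\tau_i)\one{t<d_i}
=\varphi(\tau_i^+-\tau_i)+\int_{\tau_i^+}^{t\wedge d_i}\varphi'(s-\tau_i)\,ds-\varphi(d_i-\tau_i)\one{d_i\le t}.
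\]
Summing over the customers with $\tau_i\le t$ gives
\begin{equation}\label{eq:age}
\ip{\cA_t}{\varphi}=\ip{\cA_0}{\varphi}+E_t\varphi(0)+\ip{\cM_t}{\varphi}+\int_0^t\ip{\cA_s}{\varphi'-h\varphi}\,ds,
\end{equation}
where
\begin{equation}\label{eq:Mage}
\ip{\cM_t}{\varphi}=\int_0^t\ip{\cA_s}{h\varphi}\,ds-\sum_{i:\,d_i\le t}\varphi(d_i-\tau_i).
\end{equation}

\subsection{Residual service time process}

The residual service time process is
\[
\cR_t=\sum_i\one{\tau_i\le t}\,\delta_{d_i-t}.
\]
Its atoms on the negative half-line record past departures. When we study this process, $\cI$ denotes the $\sigma$-field generated by $E$ and $\cR_0$, and Assumption \ref{ass:age} is replaced by the following.

\begin{assumption}\label{ass:res}
The service times $\eta_1,\eta_2,\dots$ are i.i.d.\ with distribution $F$ and are independent of $\cI$.
\end{assumption}

For $t\ge\tau_i^+$ we have $\varphi(d_i-t)=\varphi(d_i-\tau_i^+)-\int_{\tau_i^+}^t\varphi'(d_i-s)\,ds$. Summing again,
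\begin{equation}\label{eq:res}
\ip{\cR_t}{\varphi}=\ip{\cR_0}{\varphi}+E_t\ip{\cF}{\varphi}+\ip{\cM_t}{\varphi}-\int_0^t\ip{\cR_s}{\varphi'}\,ds,
\end{equation}
where now
\begin{equation}\label{eq:Mres}
\ip{\cM_t}{\varphi}=\sum_{i=1}^{E_t}\bigl(\varphi(\eta_i)-\ip{\cF}{\varphi}\bigr).
\end{equation}

From here on we treat the two processes together, with the following notation.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|cccc}
 & \cX & \nu & B\varphi & C_t(\varphi,\psi)\\ \hline
\text{ages} & \cA & \delta_0 & \varphi'-h\varphi & \int_0^t\ip{\cA_s}{h\varphi\psi}\,ds\\
\text{residuals} & \cR & \cF & -\varphi' & E_t\Cov(\varphi(\eta),\psi(\eta))
\end{array}
\]
The \emph{input} is the $\cI$-measurable process $\cU_t=\cX_0+E_t\nu$, and the \emph{noise} is $\cM$. Define an operator $V$ on paths by $\ip{(V\mu)_t}{\varphi}=\int_0^t\ip{\mu_s}{B\varphi}\,ds$. Then \eqref{eq:age} and \eqref{eq:res} both read
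\begin{equation}\label{eq:system}
\cX=\cU+\cM+V\cX .
\end{equation}
Only finitely many customers arrive by time $T$, so all of these processes have paths in $\DS$.

\section{Regulator map result}\label{sec:reg}

Write $B\varphi=\pm\varphi'-\kappa\varphi$, with the upper sign and $\kappa=h$ for ages, and the lower sign and $\kappa=0$ for residuals. Set
\[
S_t\varphi(x)=\varphi(x\pm t)\exp\Bigl(-\int_0^t\kappa(x\pm u)\,du\Bigr).
\]

\begin{lemma}\label{lem:S}
If $K\subset\cS$ is bounded, then so is $\{S_t\varphi:t\in[0,T],\ \varphi\in K\}$. For each $\varphi\in\cS$, the map $t\mapsto S_t\varphi$ is continuously differentiable in $\cS$, with derivative $S_tB\varphi=BS_t\varphi$.
\end{lemma}

\begin{proof}
The exponential factor and each of its $x$-derivatives are bounded on $\R\times[0,T]$, and $|x|\le|x\pm t|+T$. Leibniz's rule gives the first claim.

Direct differentiation gives $\partial_tS_t\varphi(x)=S_tB\varphi(x)=BS_t\varphi(x)$. Hence, pointwise in $x$,
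\[
S_t\varphi-S_s\varphi-(t-s)S_sB\varphi=\int_s^t(t-u)S_uB^2\varphi\,du .
\]
By the first claim, every seminorm of the right side is $O((t-s)^2)$. So the derivative exists in $\cS$. It is continuous by the same argument applied to $B\varphi$.
\end{proof}

\begin{theorem}\label{thm:reg}
For each $\mu\in\DS$, the equation $\xi=\mu+V\xi$ has exactly one solution $\xi\in\DS$. It is $\Psi\mu=\mu+J\mu$, where
\[
\ip{(J\mu)_t}{\varphi}=\int_0^t\ip{\mu_s}{S_{t-s}B\varphi}\,ds .
\]
The linear map $\Psi\colon\DS\to\DS$ is continuous.
\end{theorem}

\begin{proof}
Let $K$ be bounded. By Lemma \ref{lem:S}, so is $K'=K\cup\{S_uB\varphi:u\in[0,T],\ \varphi\in K\}$. With the convention $\mu_s=0$ for $s<0$,
\begin{align}
q_K((J\mu)_t)&\le\int_0^Tq_{K'}(\mu_s)\,ds,\label{eq:Jbound}\\
q_K((J\mu)_t-(J\mu)_r)&\le\int_0^Tq_{K'}(\mu_{t-u}-\mu_{r-u})\,du.\notag
\end{align}
The first bound shows that $(J\mu)_t\in\cS'$. The second shows, by bounded convergence, that $J\mu$ is a continuous path. The path $V\mu$ is Lipschitz in each $q_K$. Thus $J$ and $V$ map $\DS$ into itself.

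By Fubini's theorem and Lemma \ref{lem:S}, both $\ip{(VJ\mu)_t}{\varphi}$ and $\ip{(JV\mu)_t}{\varphi}$ equal
\[
\int_0^t\int_0^{t-r}\ip{\mu_r}{S_uB^2\varphi}\,du\,dr=\int_0^t\ip{\mu_r}{S_{t-r}B\varphi-B\varphi}\,dr .
\]
That is, $VJ=JV=J-V$. So $I+J$ is a two-sided inverse of $I-V$, which proves existence and uniqueness.

It remains to show that $\Psi$ is continuous from the pseudometric $d_{K'}$ to the pseudometric $d_K$, and for this sequences suffice. Suppose that $d_{K'}(\mu^n,\mu)\to0$, with time changes $\lambda^n$. By \eqref{eq:Jbound},
\[
q_K\bigl((\Psi\mu^n)_t-(\Psi\mu)_{\lambda^n_t}\bigr)
\le q_{K'}(\mu^n_t-\mu_{\lambda^n_t})+\int_0^Tq_{K'}(\mu^n_s-\mu_s)\,ds+q_K\bigl((J\mu)_t-(J\mu)_{\lambda^n_t}\bigr).
\]
All three terms vanish uniformly in $t$. For the first, this is the choice of $\lambda^n$. In the second, the integrand is bounded and tends to zero at each $q_{K'}$-continuity point of $\mu$. For the third, $J\mu$ is uniformly continuous.
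\end{proof}

In particular, \eqref{eq:system} says that $\cX=\Psi(\cU+\cM)$.

\section{Martingale results}\label{sec:mart}

To handle several times at once, we use test functions that depend on time. A \emph{step function} is a family
\[
g_s=\sum_{j=1}^m\one{s\le t_j}\varphi_j,\qquad s\in[0,T],
\]
with $t_j\in[0,T]$ and $\varphi_j\in\cS$. We write $c=c(g)$ for a positive bound on $|g_s(x)|$, and set
\[
M_t(g)=\sum_j\ip{\cM_{t\wedge t_j}}{\varphi_j},\qquad
Q_t(g)=\sum_{j,l}C_{t\wedge t_j\wedge t_l}(\varphi_j,\varphi_l).
\]
Thus $M_T(g)$ is a general linear combination of values of the noise. The next proposition is the core of the paper.

\begin{proposition}\label{prop:exp}
Let $g$ be a step function and let $z\in\mathbb C$ satisfy $c|z|\le1/2$. There is a process $\Lambda$, real when $z$ is real, such that conditionally on $\cI$,
\[
Z_t=\exp\bigl(zM_t(g)-\Lambda_t\bigr)
\]
is a c\`adl\`ag martingale with $Z_0=1$, and
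\begin{equation}\label{eq:Lambda}
\bigl|\Lambda_t-\tfrac12z^2Q_t(g)\bigr|\le c|z|^3Q_t(g).
\end{equation}
In particular, $|\Lambda_t|\le|z|^2Q_t(g)$.
\end{proposition}

\begin{proof}
We work under the conditional law given $\cI$, so that the $\tau_i$ are constants. We use the inequality
\begin{equation}\label{eq:taylor}
|e^w-1-w-w^2/2|\le|w|^3/4,\qquad |w|\le1 .
\end{equation}

\emph{Ages.} Here $Q_t(g)=\int_0^t\ip{\cA_s}{hg_s^2}\,ds$. Take
\[
\Lambda_t=\int_0^t\ip{\cA_s}{h\,(e^{-zg_s}-1+zg_s)}\,ds .
\]
Then \eqref{eq:Lambda} follows from \eqref{eq:taylor}. Put $\rho_i(s)=\exp(-zg_s(s-\tau_i))$. By \eqref{eq:Mage}, $Z$ is the product, over the customers with $\tau_i\le T$, of the independent bounded processes
\[
Z^i_t=\rho_i(d_i)^{\one{d_i\le t}}\exp\Bigl(-\int_0^{t\wedge d_i}(\rho_i-1)r_i\Bigr).
\]
The process $Z^i$ is constant from time $d_i$ on. Given $d_i>s$, formula \eqref{eq:hazard} shows that for $t\ge s$ the mean of $Z^i_t/Z^i_s$ is
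\[
\int_s^t\rho_i(u)r_i(u)\,e^{-\int_s^u\rho_ir_i}\,du+e^{-\int_s^t\rho_ir_i}=1 .
\]
So each $Z^i$ is a martingale. By independence, so is their product.

\emph{Residuals.} By \eqref{eq:Mres}, $M_t(g)=\sum_{i=1}^{E_t}Y_i$, where the variables $Y_i=g_{\tau_i}(\eta_i)-\ip{\cF}{g_{\tau_i}}$ are independent and centered, and $|Y_i|\le2c$. Their variances $v_i$ are at most $c^2$, and $Q_t(g)=\sum_{i=1}^{E_t}v_i$. Let $w_i=\E e^{zY_i}-1$. By \eqref{eq:taylor},
\[
|w_i-z^2v_i/2|\le c|z|^3v_i/2 .
\]
Hence $|w_i|\le|z|^2v_i\le1/4$, and $|\log(1+w_i)-w_i|\le|w_i|^2\le c|z|^3v_i/2$. So $\Lambda_t=\sum_{i=1}^{E_t}\log(1+w_i)$ satisfies \eqref{eq:Lambda}. Finally, $Z_t=\prod_{i=1}^{E_t}e^{zY_i}/(1+w_i)$ is a product of independent factors of mean one, and so is a martingale.
\end{proof}

\section{Fluid limits}\label{sec:fluid}

Consider a sequence of systems, indexed by a superscript $n$, with the same service distribution $F$. For each of the quantities $\cX,\cU,E,\cM,C,Q$, a bar denotes division by $n$; for example, $\bar\cX^n=\cX^n/n$. We also write $\hat\cM^n=\cM^n/\sqrt n$ and $\hat M^n=M^n/\sqrt n$.

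Fix $\chi\in\cS$ with $\ip{\nu}{\chi}=1$. Then
\begin{equation}\label{eq:recover}
\bar\cX^n_0=\bar\cU^n_0,\qquad \bar E^n_t=\ip{\bar\cU^n_t-\bar\cU^n_0}{\chi}.
\end{equation}
Evaluation at $0$ and at $T$ is continuous in the Skorokhod topology. So $\bar\cX^n_0$, the path $\bar E^n$ and the number $\bar E^n_T$ are continuous functions of $\bar\cU^n$.

\begin{lemma}\label{lem:bounds}
Let $g$ be a step function.
\begin{enumerate}
\item For $a,b,\theta>0$ and $n\ge4c^2\theta^2$,
\[
\Prob\Bigl(\sup_{t\le T}|\hat M^n_t(g)|>a,\ \bar Q^n_T(g)\le b\Bigr)\le2e^{-\theta a+\theta^2b}.
\]
\item If $\bar\cU^n$ converges weakly, there is a tight sequence of $\cI^n$-measurable random variables $L^n\ge\bar Q^n_T(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $z=\pm\theta/\sqrt n$ in Proposition \ref{prop:exp}. On the event in question, one of the two resulting positive martingales exceeds $e^{\theta a-\theta^2b}$. Apply Doob's maximal inequality given $\cI^n$, and take expectations.

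(2) For residuals, take $L^n=c^2\bar E^n_T$. For ages, the set $K=\{g_s(\cdot+s)^2:s\in[0,T]\}$ is bounded in $\cS$. Ignoring departures, we get $\ip{\bar\cA^n_s}{g_s^2}\le q_K(\bar\cA^n_0)+c^2\bar E^n_T$. So we may take
\[
L^n=T\|h\|_\infty\bigl(q_K(\bar\cA^n_0)+c^2\bar E^n_T\bigr).
\]
In both cases $L^n$ is a fixed continuous function of $\bar\cU^n$, and therefore converges weakly.
\end{proof}

The following is the fluid limit for both processes. The limiting input may be random and discontinuous.

\begin{theorem}\label{thm:fluid}
If $\bar\cX^n_0+\bar E^n\nu\Rightarrow\bar\cU=\bar\cX_0+\bar E\nu$ in $\DS$, then $\bar\cX^n\Rightarrow\bar\cX$ in $\DS$. Here $\bar\cX=\Psi\bar\cU$ is the unique solution of
\begin{equation}\label{eq:fluid}
\ip{\bar\cX_t}{\varphi}=\ip{\bar\cX_0}{\varphi}+\bar E_t\ip{\nu}{\varphi}+\int_0^t\ip{\bar\cX_s}{B\varphi}\,ds,\qquad t\in[0,T],\ \varphi\in\cS .
\end{equation}
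\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:bounds} with $g_s\equiv\varphi$ and $\theta=1$. For large $n$,
\[
\Prob\Bigl(\sup_{t\le T}|\ip{\hat\cM^n_t}{\varphi}|>a\Bigr)\le\Prob(L^n>b)+2e^{b-a}.
\]
So these suprema are tight, and $\ip{\bar\cM^n}{\varphi}=n^{-1/2}\ip{\hat\cM^n}{\varphi}$ tends to zero uniformly, in probability. Hence $\pi(\bar\cU^n+\bar\cM^n)\Rightarrow\pi\bar\cU$ for every projection $\pi$. By Theorem \ref{thm:mitoma}, $\bar\cU^n+\bar\cM^n\Rightarrow\bar\cU$. Now apply the continuous map $\Psi$.
\end{proof}

\section{Diffusion limits}\label{sec:diff}

We use the terminology of \cite{BG,RT}.

\begin{definition}\label{def:OU}
A \emph{generalized Wiener process} is a continuous centered Gaussian $\cS'$-valued process $\cW$ such that
\[
\E[\ip{\cW_s}{\varphi}\ip{\cW_t}{\psi}]=\int_0^{s\wedge t}\ip{\Gamma_u\varphi}{\psi}\,du .
\]
Here each $\Gamma_u\colon\cS\to\cS'$ is linear, continuous, symmetric and positive, and each function $u\mapsto\ip{\Gamma_u\varphi}{\psi}$ is c\`adl\`ag. A solution of $\xi=\xi_0+\cW+V\xi$ is called a \emph{generalized Ornstein--Uhlenbeck process} driven by $\cW$.
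\end{definition}

Throughout this section we assume, as in \cite{RT}, that $\bar\cU^n\Rightarrow\bar\cU=\bar\cX_0+\bar E\nu$ with $\bar\cU$ nonrandom. For residuals, but not for ages, we take $\bar E$ to be continuous. This is implicit in \cite{RT}; see Remark \ref{rem:cont}. Put
\[
\hat\cX^n=\sqrt n(\bar\cX^n-\bar\cX),\qquad
\hat E^n=\sqrt n(\bar E^n-\bar E),\qquad
\hat\cU^n=\hat\cX^n_0+\hat E^n\nu .
\]
Since $\Psi$ is linear,
\begin{equation}\label{eq:hat}
\hat\cX^n=\Psi(\hat\cU^n+\hat\cM^n).
\end{equation}

Define $\bar C$ and $\bar Q$ by the formulas for $C$ and $Q$, with $\bar\cA$ and $\bar E$ in place of $\cA$ and $E$. Then $\bar C_t(\varphi,\psi)$ is nonrandom and continuous in $t$, and it is the limit in probability of $\bar C^n_t(\varphi,\psi)$. For ages this follows from Theorem \ref{thm:fluid} and the continuity of integration on $\DR$. For residuals it follows from \eqref{eq:recover}. Hence, for every step function $g$,
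\begin{equation}\label{eq:Qconv}
\bar Q^n_T(g)\to\bar Q_T(g)\quad\text{in probability.}
\end{equation}

\begin{proposition}\label{prop:noise}
We have $\hat\cM^n\Rightarrow\cW$ in $\DS$, where $\cW$ is a continuous centered Gaussian process with
\[
\E[\ip{\cW_s}{\varphi}\ip{\cW_t}{\psi}]=\bar C_{s\wedge t}(\varphi,\psi).
\]
If moreover $\hat\cU^n\Rightarrow\hat\cU$ in $\DS$, then $\hat\cU^n+\hat\cM^n\Rightarrow\hat\cU+\cW$ in $\DS$, with $\cW$ independent of $\hat\cU$.
\end{proposition}

\begin{proof}
\emph{Step 1: a real exponent gives tightness.} Fix $\varphi\in\cS$, $\varepsilon>0$ and an integer $k\ge1$. The function $t\mapsto\bar C_t(\varphi,\varphi)+t$ is continuous and strictly increasing. Let $b$ be its value at $T$, and choose $0=s_0<\dots<s_k=T$ so that it grows by $b/k$ on each subinterval.

The step function $g_s=\one{s_{j-1}<s\le s_j}\varphi$ has $\bar Q_T(g)<b/k$. Combine \eqref{eq:Qconv} with Lemma \ref{lem:bounds}(1) for $\theta=\sqrt k$, and sum over $j$. This gives
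\[
\limsup_{n\to\infty}\Prob\Bigl(\max_{j\le k}\ \sup_{s_{j-1}\le t\le s_j}|\ip{\hat\cM^n_t-\hat\cM^n_{s_{j-1}}}{\varphi}|>\varepsilon\Bigr)\le2k\,e^{b-\varepsilon\sqrt k}.
\]
The right side tends to zero as $k\to\infty$. Outside the displayed event, $\ip{\hat\cM^n}{\varphi}$ varies by at most $3\varepsilon$ over any interval shorter than $\min_j(s_j-s_{j-1})$. Also $\hat\cM^n_0=0$. By the modulus of continuity criterion \cite[Theorem 15.5]{Bi}, $\ip{\hat\cM^n}{\varphi}$ is tight in $\DR$ and its limit points are continuous.

\emph{Step 2: an imaginary exponent identifies the limit.} Fix a step function $g$ and put $\gamma=\bar Q_T(g)$. For $n\ge4c^2$, apply Proposition \ref{prop:exp} with $z=\ii/\sqrt n$, and write $\Lambda^n$ for the resulting $\Lambda_T$. By \eqref{eq:Lambda} and \eqref{eq:Qconv}, $\Lambda^n\to-\gamma/2$ in probability. Also $|\Lambda^n|\le L^n$, with $L^n$ from Lemma \ref{lem:bounds}(2). Since $\E[Z_T\mid\cI^n]=1$,
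\[
\Delta^n:=\E\bigl[e^{\ii\hat M^n_T(g)}\bigm|\cI^n\bigr]-e^{-\gamma/2}
=\E\bigl[e^{\ii\hat M^n_T(g)}\bigl(1-e^{-\gamma/2-\Lambda^n}\bigr)\bigm|\cI^n\bigr].
\]
We have $|\Delta^n|\le2$, and the event $\{L^n\le\ell\}$ belongs to $\cI^n$. Therefore
\[
\E|\Delta^n|\le2\,\Prob(L^n>\ell)+\E\bigl[\,|1-e^{-\gamma/2-\Lambda^n}|\,\one{L^n\le\ell}\bigr].
\]
The last term tends to zero by bounded convergence. Letting $\ell\to\infty$, we conclude that
\begin{equation}\label{eq:cf}
\E\bigl[e^{\ii\hat M^n_T(g)}\bigm|\cI^n\bigr]\to e^{-\bar Q_T(g)/2}\quad\text{in }L^1 .
\end{equation}

\emph{Step 3: conclusion.} Taking expectations in \eqref{eq:cf} shows that the finite-dimensional distributions of $\hat\cM^n$ converge to centered Gaussian ones with the stated covariance. By Step 1 and Theorem \ref{thm:mitoma}, $\hat\cM^n\Rightarrow\cW$ for some random element $\cW$ of $\DS$ with these distributions. Almost surely $\ip{\cW}{\varphi}$ is continuous for all $\varphi$ in a countable dense subset of $\cS$, so $\cW$ has no jumps.

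Now suppose that $\hat\cU^n\Rightarrow\hat\cU$, and let $\pi$ be a projection. The pairs $(\pi\hat\cU^n,\pi\hat\cM^n)$ are tight. Let $(u,w)$ be a limit point; then $w$ is continuous. If $f$ is a bounded continuous function on $\DR^m$, then $f(\pi\hat\cU^n)$ is $\cI^n$-measurable. Multiplying \eqref{eq:cf} by it and taking expectations, we find that
\[
\E\bigl[f(u)e^{\ii G}\bigr]=\E[f(u)]\,\E[e^{\ii G}]
\]
for every linear combination $G$ of coordinates of $w$ at finitely many times. So $u$ and $w$ are independent, which determines the law of $(u,w)$.

Addition in $\DR$ is continuous at every pair whose second member is a continuous path. Hence $\pi(\hat\cU^n+\hat\cM^n)\Rightarrow\pi(\hat\cU+\cW)$, with $\cW$ independent of $\hat\cU$. Theorem \ref{thm:mitoma} completes the proof.
\end{proof}

\subsection{Ages}

We can now read off the diffusion limit for the age process.

\begin{theorem}\label{thm:ages}
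Let Assumption \ref{ass:age} hold, and let $\bar\cA^n_0+\bar E^n\delta_0$ converge weakly to a nonrandom limit $\bar\cA_0+\bar E\delta_0$. If $\hat\cA^n_0+\hat E^n\delta_0\Rightarrow\hat\cA_0+\hat E\delta_0$ in $\DS$, then $\hat\cA^n\Rightarrow\hat\cA$ in $\DS$. The limit is the unique solution of
\[
\ip{\hat\cA_t}{\varphi}=\ip{\hat\cA_0}{\varphi}+\hat E_t\varphi(0)+\ip{\cW_t}{\varphi}+\int_0^t\ip{\hat\cA_s}{\varphi'-h\varphi}\,ds,\qquad t\in[0,T],\ \varphi\in\cS,
\]
where $\cW$ is a generalized Wiener process, independent of $\hat\cA_0+\hat E\delta_0$, with covariance $\int_0^{s\wedge t}\ip{\bar\cA_u}{h\varphi\psi}\,du$.

If $\hat E$ is a driftless Brownian motion with variance parameter $\sigma^2$, then $\hat\cA$ is a generalized Ornstein--Uhlenbeck process. Its driving process $\hat E\delta_0+\cW$ has covariance
\begin{equation}\label{eq:covage}
\sigma^2(s\wedge t)\varphi(0)\psi(0)+\int_0^{s\wedge t}\ip{\bar\cA_u}{h\varphi\psi}\,du .
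\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:hat}, Proposition \ref{prop:noise} and Theorem \ref{thm:reg}, $\hat\cA^n\Rightarrow\Psi(\hat\cU+\cW)$, and this limit is the unique solution of the stated equation. The operators $\Gamma_u\varphi=h\varphi\,\bar\cA_u$ meet the requirements of Definition \ref{def:OU}. In particular they are positive, because the paths $\ip{\bar\cA^n}{h\varphi^2}$ are nonnegative and so is their limit. In the Brownian case, $\hat E\delta_0$ and $\cW$ are independent generalized Wiener processes, and adding their covariances gives \eqref{eq:covage}.
\end{proof}

Our $\cW$ is the process written $-(\hat{\mathcal D}^0+\hat{\mathcal D})$ in \cite{RT}.

\begin{remark}
The stationary case \cite[Propositions 5.4 and 6.6]{RT} follows at once. Let $\cF_e$ have density $1-F$ on $[0,\infty)$. Then $\ip{\cF_e}{B\varphi}=-\varphi(0)$ and $h\cF_e=\cF$. So if $\bar E_t=\lambda t$ and $\bar\cA_0=\lambda\cF_e$, the solution of \eqref{eq:fluid} is constant, and \eqref{eq:covage} becomes $(s\wedge t)\ip{\sigma^2\delta_0+\lambda\cF}{\varphi\psi}$.
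\end{remark}

\subsection{Residuals}

The same argument applies to the residual service time process.

\begin{theorem}\label{thm:res}
Let Assumption \ref{ass:res} hold, and let $\bar\cR^n_0+\bar E^n\cF$ converge weakly to a nonrandom limit $\bar\cR_0+\bar E\cF$ with $\bar E$ continuous. If $\hat\cR^n_0+\hat E^n\cF\Rightarrow\hat\cR_0+\hat E\cF$ in $\DS$, then $\hat\cR^n\Rightarrow\hat\cR$ in $\DS$. The limit is the unique solution of
\[
\ip{\hat\cR_t}{\varphi}=\ip{\hat\cR_0}{\varphi}+\hat E_t\ip{\cF}{\varphi}+\ip{\cW_t}{\varphi}-\int_0^t\ip{\hat\cR_s}{\varphi'}\,ds,\qquad t\in[0,T],\ \varphi\in\cS,
\]
where $\cW$ is a continuous centered Gaussian process, independent of $\hat\cR_0+\hat E\cF$, with covariance $\bar E_{s\wedge t}\Cov(\varphi(\eta),\psi(\eta))$.

If $\hat E$ is a driftless Brownian motion with variance parameter $\sigma^2$, then $\hat E\cF+\cW$ is a continuous centered Gaussian process with covariance
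\begin{equation}\label{eq:covres}
\sigma^2(s\wedge t)\,\E\varphi(\eta)\,\E\psi(\eta)+\bar E_{s\wedge t}\Cov(\varphi(\eta),\psi(\eta)).
\end{equation}
When $\bar E$ has a c\`adl\`ag density, this is a generalized Wiener process, and $\hat\cR$ is the generalized Ornstein--Uhlenbeck process that it drives.
\end{theorem}

\begin{proof}
As before, $\hat\cR^n\Rightarrow\Psi(\hat\cU+\cW)$ by \eqref{eq:hat}, Proposition \ref{prop:noise} and Theorem \ref{thm:reg}. Independence gives \eqref{eq:covres}. If $\bar E$ has a c\`adl\`ag density, then differentiating \eqref{eq:covres} in $s\wedge t$ gives operators $\Gamma_u$ as in Definition \ref{def:OU}.
\end{proof}

\begin{remark}\label{rem:cont}
The two regularity conditions on $\bar E$ are not written out in \cite[Theorem 6.9]{RT}, but its conclusions force them, so nothing is lost. There $F$ has a density, so $\Var\varphi(\eta)>0$ for some $\varphi$. The Gaussian process $\cW$ can then be continuous only if $\bar E$ is continuous. Likewise, \eqref{eq:covres} has the form required by Definition \ref{def:OU} only if $\bar E$ has a c\`adl\`ag density.

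Without continuity, the convergence itself can fail. Take $T=2$ and an initially empty system, with $n$ arrivals at time $1$ and $\lfloor\sqrt n\rfloor$ arrivals at time $1+1/n$. Then $\bar E=\mathbf 1_{[1,2]}$ and $\hat E^n\to\mathbf 1_{[1,2]}$ in $\DR$. Choose $\varphi$ so that $\varphi(\eta)$ has nonzero mean and variance. The path $\ip{\hat\cR^n}{\varphi}$ has jumps of order one at both arrival times, so it is not tight in $\DR$.
\end{remark}

\end{document}
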